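# Polynomial bounds for the regularity lemma for Gaussian polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones proved that every degree-$d$ Gaussian polynomial is close in $L^2$ to a polynomial in boundedly many inner polynomials whose joint law is close to standard Gaussian. His proof gives no bound on their number, and the earlier decompositions of this kind have Ackermann-type bounds. We show that $(1/\varepsilon)^{2^{O(d)}}$ inner polynomials suffice for accuracy $\varepsilon$. Polynomial growth in $1/\varepsilon$ is necessary for every $d\ge2$. For Jones's graded form of the lemma we prove a matching lower bound, so the optimal exponent there is $2^{\Theta(d)}$.

## 1. Introduction

Let $X$ be a finite or countable family of independent standard Gaussians. Write $\mathcal H_r$ for its $r$th Wiener chaos and $\mathcal H_{\le d}=\bigoplus_{r\le d}\mathcal H_r$. Let $\gamma_m$ be the standard Gaussian measure on $\mathbb R^m$, let $\psi_\alpha=\mathrm{He}_\alpha/\sqrt{\alpha!}$ be the orthonormal Hermite polynomials, and let $W_t$ be the Euclidean $t$-Wasserstein distance.

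Jones [9] proved that the following two quantities are finite.

* $M(d,\varepsilon)$ is the least $M$ with the following property. For every $p\in\mathcal H_{\le d}$ with $\mathbb Ep^2\le1$, there are $m\le M$, $Z_1,\dots,Z_m\in\mathcal H_{\le d}$ and a polynomial $q$ of degree at most $d$ with
$$\mathbb E(p-q(Z))^2\le\varepsilon,\qquad W_2(Z,\gamma_m)\le\varepsilon .$$

* $M^{\rm gr}(k,d,\varepsilon)$ is the graded analogue for $k$ polynomials $p_i\in\mathcal H_{d_i}$ with $1\le d_i\le d$ and $\mathbb Ep_i^2\le1$. Each $Z_a$ must lie in a single chaos $\mathcal H_{r_a}$, with $1\le r_a\le d$. Each $q_i$ must have *grade* $d_i$, meaning that it is a combination of the $\psi_\alpha$ with $\operatorname{gr}\alpha:=\sum_ar_a\alpha_a=d_i$. The requirements are
$$\sum_i\mathbb E(p_i-q_i(Z))^2\le\varepsilon,\qquad W_2(Z,\gamma_m)\le\varepsilon .$$

### Previous results

Jones's proof uses ultraproducts, and he obtains an explicit bound only for a single quadratic. He reports an unverified Ackermann-type recursion, which is of tower type already for $d=3$.

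De and Servedio [3] gave an effective decomposition into "eigenregular" inner polynomials, together with a central limit theorem for them; see also De, Mossel and Neeman [2]. The bounds from this method are of Ackermann type (see [4]), as are those for Kane's diffuse decomposition [11]. Ghazi, Kamath and Raghavendra [4] avoid such bounds in several applications by dimension reduction, which does not decompose the given polynomial.

Herry, Malicet and Poly [5] and Assaad [1] classify the limit laws of Gaussian polynomials. Assaad also bounds the dimensions of certain extracted kernel subspaces, but not the number of Gaussian coordinates. Over finite fields, Moshkovitz and Woodruff [13] obtain polynomial bounds by weakening the conclusion, so that only one inner polynomial is nearly independent of the others.

To my knowledge, no elementary bound on $M(3,\varepsilon)$ was previously known.

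### New results

Throughout, $\Lambda=2^{2^{d+2}}$.

**Theorem 1.** For all $d,k\ge1$ and $0<\varepsilon\le1$,
$$M(d,\varepsilon)\le(\Lambda/\varepsilon)^{16^d},\qquad M^{\rm gr}(k,d,\varepsilon)\le(\Lambda k/\varepsilon)^{16^d}.$$
In both cases the inner polynomials can be chosen so that $W_t(Z,\gamma_m)\le(t-1)^d\varepsilon$ for all $t\ge2$ simultaneously.

The construction is explicit and uses only singular value decompositions and orthogonal projections. Corollary 8 gives a version in relative entropy and total variation, using auxiliary Gaussian variables.

**Theorem 2.** For every $d\ge2$ there is $c_d>0$ with the following property. For all $k\ge1$ and $0<\delta\le c_d$ there are $p_1,\dots,p_k\in\mathcal H_d$ of unit variance such that every graded representation with
$$\sum_i\mathbb E(p_i-q_i(Z))^2\le k/2,\qquad W_2(Z,\gamma_m)\le\delta$$
has $m\ge c_d\,\delta^2(k/\delta^2)^{(3/2)^{d-1}}$.

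Consequently, for $d\ge2$ and $\varepsilon$ small in terms of $d$,
$$c_d\,(k/\varepsilon)^{(3/2)^{d-2}}\ \le\ M^{\rm gr}(k,d,\varepsilon)\ \le\ C_d\,(k/\varepsilon)^{16^d}.$$

**Theorem 3.** For $d\ge2$ and $\varepsilon$ small in terms of $d$, we have $M(d,\varepsilon)\ge c_d\,\varepsilon^{-1/(12d)}$.

Thus $M(d,\varepsilon)$ also grows polynomially. For this ungraded quantity we do not determine how the exponent depends on $d$.

### The idea

The method of [3] makes every inner polynomial very regular compared with the *total* number of inner polynomials. Regularizing creates more polynomials, and this circularity causes the large bounds.

Joint Gaussianity needs less. Let $x,y$ be independent standard Gaussian vectors in $\mathbb R^n$. The quadratics $n^{-1/2}\sum x_iy_i$ and $n^{-1/2}\sum\psi_2(x_i)$ are about equally regular. The first is nearly independent of the whole vector $x$, while the second is a function of $x$. The difference is that the coefficient tensor of the first has a *free leg*, the factor $y_i$, which $x$ does not see.

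We make each inner polynomial regular only compared with the number of inner polynomials of the same or higher degree. This requirement is not circular. We then split each one into pieces that are polynomials in the lower-degree variables and pieces that have a free leg. A free leg yields a measure-preserving flow that exchanges the piece with a fresh Gaussian and barely moves the lower-degree variables, however many there are.

The removal of large singular values is taken from [3, 9]. Scales that depend on the degree appear in Kane [10]. Lemma 6 is a conditional form of the Stein kernel inequality of Ledoux, Nourdin and Peccati [12].

## 2. Preliminaries

### Tensors

Let $H$ be the Euclidean space with one basis vector for each variable. The positions $1,\dots,r$ of a tensor $T\in H^{\otimes r}$ are its *legs*, and $\|T\|$ is its Euclidean norm. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

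A splitting of $[r]$ into two nonempty sets turns $T$ into a matrix, called a *flattening*. Let $\|T\|_\flat$ be the largest operator norm of a flattening, with $\|T\|_\flat=0$ if $r=1$. If a nonempty proper subset of the legs of $T$ is contracted with legs of $T'$, the result has norm at most $\|T\|_\flat\|T'\|$.

Suppose that for each $s$ we have a subspace $W_s\subseteq H^{\otimes s}$ that is invariant under permutations of the legs. For nonempty $S\subseteq[r]$, let $E_S$ act on $H^{\otimes r}$ by projecting the legs in $S$ orthogonally onto $W_{|S|}$. For a partition $\pi$ of a subset of $[r]$, put $E_\pi=\prod_{B\in\pi}E_B$. Two sets *cross* if they intersect and neither contains the other.

**Lemma 4.** Suppose $\|w\|_\flat\le\theta\|w\|$ for all $w\in W_{|S|}$, and let $m=\dim W_{|S|}$.

1. $\|E_ST\|_\flat\le\max(\|T\|_\flat,\ \sqrt m\,\theta\|T\|)$.
2. If $S'$ crosses $S$ and $m'=\dim W_{|S'|}$, then $\|E_SE_{S'}\|\le\sqrt{mm'}\,\theta$.

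*Proof.* Let $(w_a)$ and $(w'_b)$ be orthonormal bases of $W_{|S|}$ and $W_{|S'|}$.

(1) Fix a splitting. If $S$ lies on one side, then $E_S$ multiplies the flattening by a projection. Otherwise write $E_ST=\sum_aw_a\otimes T_a$, where $\sum\|T_a\|^2\le\|T\|^2$. The flattening of $w_a\otimes T_a$ is a Kronecker product of norm at most $\theta\|T_a\|$. Sum over $a$ and apply Cauchy–Schwarz.

(2) Let $J_a$ be the isometry that inserts $w_a$ in the legs $S$, and let $J'_b$ insert $w'_b$ in the legs $S'$. To compute $J_a^*J'_bT$, first contract $w_a$ with $T$ along $S\setminus S'$. This is a nonempty proper subset of $S$, so the result has norm at most $\theta\|T\|$. The remaining contraction, with $w_b'$, does not increase the norm. So $E_SE_{S'}$ is represented by an $m\times m'$ block matrix whose blocks have norm at most $\theta$. ∎

### Gaussian polynomials

Put $I(T)=\sum T_{i_1\dots i_r}\mathrm{He}_{i_1\dots i_r}(X)$, where $\mathrm{He}_{i_1\dots i_r}$ is the Hermite polynomial with leading monomial $X_{i_1}\cdots X_{i_r}$. We use three standard facts [8, Chapters 3 and 5].

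* *Isometry.* For tensors of order $r$, $\mathbb E\,I(T)I(T')=\sum_{\sigma\in S_r}\langle T,\sigma T'\rangle$.
* *Product formula.* $I(T)I(T')$ is the sum, over all partial matchings between the legs of $T$ and those of $T'$, of $I$ applied to the corresponding contraction.
* *Hypercontractivity.* If $F$ has degree at most $D$ and $t\ge2$, then $\|F\|_t\le(t-1)^{D/2}\|F\|_2$. By Minkowski's inequality this also holds for Euclidean vector-valued $F$.

Suppose $Z_a=I(y_a)/\sqrt{r_a!}$, with $y_a$ of order $r_a$. By the product formula,
$$\psi_\alpha(Z)=c_\alpha I(y^{\otimes\alpha})+(\text{degree}<\operatorname{gr}\alpha),\qquad c_\alpha=\Big(\alpha!\prod_a(r_a!)^{\alpha_a}\Big)^{-1/2}.\tag{1}$$

Write $\|q\|_\gamma$ for the norm of $q$ in $L^2(\gamma_m)$. The next estimate does not depend on $m$.

**Lemma 5.** Let $Z\in(\mathcal H_{\le d})^m$ be coupled with $G\sim\gamma_m$ so that $\mathbb E|Z-G|^2\le\delta^2$. Suppose $\omega:=8\cdot3^{d^2/2}\delta^{1/4}\le1/2$. Then every $q$ of degree at most $d$ satisfies
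$$\|q(Z)-q(G)\|_2\le\omega\|q\|_\gamma .$$
In particular, $\frac12\|q\|_\gamma\le\|q(Z)\|_2\le2\|q\|_\gamma$.

*Proof.* Normalize $\|q\|_\gamma=1$ and put $x=\|q(Z)-q(G)\|_2$. The Hermite expansion gives $\mathbb E\|\nabla^jq(G)\|^2\le d^j$. By Taylor's formula, the event $|Z-G|\le\sqrt\delta$ contributes at most
$$\sum_{j\ge1}(d\delta)^{j/2}/j!\le2\sqrt{d\delta}\le\omega/4$$
to $x$. The complementary event has probability at most $\delta$. By Hölder's inequality and hypercontractivity in degree $d^2$, it contributes at most
$$\delta^{1/4}\big(\|q(Z)\|_4+\|q(G)\|_4\big)\le(\omega/8)(2+x).$$
Thus $x\le\omega/2+x/16$, and so $x\le\omega$. ∎

For a vector field $v$, let $\nabla^*v(x)=x\cdot v(x)-\operatorname{div}v(x)$.

**Lemma 6.** Let $Y:\mathbb R^n\to\mathbb R^{m'}$ and $Z:\mathbb R^n\to\mathbb R^m$ be polynomial maps. Let $v_1,\dots,v_m$ be polynomial vector fields with $\nabla^*v_a=Z_a$. For $\xi\in\mathbb R^m$ put $v_\xi=\sum\xi_av_a$ and
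$$e(x,\xi)=\big(v_\xi\cdot\nabla Y,\ \ v_\xi\cdot\nabla Z-\xi\big)\in\mathbb R^{m'}\times\mathbb R^m.$$
If $X\sim\gamma_n$ and $G\sim\gamma_m$ are independent, then for $t\ge1$,
$$W_t\big((Y(X),Z(X)),\,(Y(X),G)\big)\le\tfrac\pi2\|e(X,G)\|_t .$$

*Proof.* Consider the vector field $b(x,\xi)=(v_\xi(x),-Z(x))$ on $\mathbb R^{n+m}$. It satisfies $\nabla^*b=\xi\cdot Z-\xi\cdot Z=0$. By Liouville's theorem, its local flow $\phi_s$ maps its domain $\Omega_s$ injectively and preserves Gaussian measure. Hence
$$\mathbb E\int_0^2\mathbf 1_{\Omega_s}|b\circ\phi_s|\,ds\le2\,\mathbb E|b|<\infty .$$
So almost every trajectory has finite length before time $2$ and does not blow up. Therefore $(x_s,\xi_s)=\phi_s(X,G)$ is defined almost surely for $0\le s\le\pi/2$, and it is standard Gaussian at each time.

Put
$$\Phi(s)=\big(Y(x_s),\ \sin s\,Z(x_s)+\cos s\,\xi_s\big).$$
Writing $e=(e_1,e_2)$, differentiation gives $\Phi'(s)=(e_1,\ \sin s\;e_2)(x_s,\xi_s)$. Thus $\|\Phi'(s)\|_t\le\|e(X,G)\|_t$. Finally, $\Phi(0)=(Y(X),G)$, and $\Phi(\pi/2)$ has the law of $(Y(X),Z(X))$. ∎

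## 3. The construction

Assume for now that $H=\mathbb R^n$. Write $p_i=I(P_i)/\sqrt{d_i!}$ with $P_i$ symmetric, so that $\|P_i\|\le1$. Fix scales
$$K_d\ge\Lambda^4k,\qquad K_{r-1}=K_r^{16}.$$
Put $C_0=d\,2^d\sqrt{d!\,(2d)!}$. We will use that $\Lambda$ is at least each of
$$2^{2^d}d!,\qquad 2dC_0,\qquad d!+1+48\cdot3^{d^2/2}.$$

### Downward pass

We form lists $\mathcal L_r$ of tensors of order $r$ and norm at most $1$. Start by placing each $P_i$ in $\mathcal L_{d_i}$.

For $r=d,\dots,1$, process each $T\in\mathcal L_r$ as follows. While some flattening has a singular value $\lambda>K_r^{-7}$, subtract the corresponding singular term $\lambda\,u\otimes u'$, and add the unit tensors $u,u'$ to the lists of their orders. Each step lowers the squared norm by $\lambda^2$. So there are at most $K_r^{14}$ steps, and we obtain
$$T=U_T+\sum_j\lambda_j\,u_j\otimes u'_j,\qquad \|U_T\|\le1,\quad\|U_T\|_\flat\le K_r^{-7},\quad\sum_j\lambda_j\le K_r^7.\tag{2}$$
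Each product here is taken across its own splitting of the legs.

By downward induction, $|\mathcal L_s|\le K_s/\Lambda$. This is clear for $s=d$, and for $s<d$ we have
$$|\mathcal L_s|\le k+\sum_{r>s}2K_r^{15}/\Lambda\le2dK_{s+1}^{15}/\Lambda\le K_s/\Lambda .$$

### Upward pass

We now construct $W_1,W_2,\dots,W_d$. Let
$$A_r=\sum_{\pi\text{ partition of }[r]}\operatorname{range}E_\pi\ \subseteq H^{\otimes r}.$$
Call $g\in H^{\otimes r}$ *good* if $\|g\|\le1$, $\|g\|_\flat\le K_r^{-6}$, and $g$ has a *free leg* $i$, meaning that
$$\|E_Sg\|\le K_r^{-15}\qquad\text{whenever } i\in S\subsetneq[r].$$
This definition involves only $W_1,\dots,W_{r-1}$.

**Proposition 7.** There are permutation-invariant subspaces $W_r\subseteq H^{\otimes r}$, for $1\le r\le d$, with the following properties.

(a) $\dim W_r\le K_r$.

(b) Every unit $w\in W_r$ equals $\sum c_jg_j$ with all $g_j$ good and $\sum|c_j|\le K_r^3$. In particular, $\|w\|_\flat\le K_r^{-3}$.

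(c) $\|[E_S,E_{[r]}]\|\le K_r^{-1}$ for every nonempty $S\subsetneq[r]$.

(d) $\operatorname{dist}(T,A_r)\le K_r^{-1}$ for every $T\in\mathcal L_r$.

Properties (a) and (b), together with Lemma 4, imply
$$\|E_SE_{S'}\|\le K_s^{-2}\qquad\text{if $S,S'$ cross and }s=\min(|S|,|S'|).\tag{3}$$

*Proof.* Suppose $W_1,\dots,W_{r-1}$ have been constructed. Write $K=K_r$, so that $K_s\ge K^{16}$ for $s<r$. Let $\mathcal S$ be the family of the $N=2^r-2$ nonempty proper subsets of $[r]$.

*Step 1: approximate joint eigenspaces.* For $S,S'\in\mathcal S$ we have $\|[E_S,E_{S'}]\|\le K^{-16}$. Indeed, disjoint or equal sets give commuting projections, nested sets are handled by (c), and crossing sets by (3).

Fix an order on $\mathcal S$. For $\mathcal F\subseteq\mathcal S$, let $Q_{\mathcal F}$ be the ordered product over $S\in\mathcal S$ whose factor is $E_S$ if $S\in\mathcal F$ and $\mathrm{Id}-E_S$ otherwise. For $r=1$, this means $Q_\emptyset=\mathrm{Id}$. Then $\|Q_{\mathcal F}\|\le1$ and $\sum_{\mathcal F}Q_{\mathcal F}=\mathrm{Id}$. Commuting $E_S$ through the product until it meets its own factor gives
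$$\|E_SQ_{\mathcal F}-\mathbf 1_{S\in\mathcal F}\,Q_{\mathcal F}\|\le NK^{-16}\le K^{-15}.\tag{4}$$

*Step 2: the two kinds of pieces.* Fix $T\in\mathcal L_r$ and consider $Q_{\mathcal F}U_T$.

Suppose first that $\mathcal F$ covers $[r]$. If two members of $\mathcal F$ cross, then (3) and (4) give $\|Q_{\mathcal F}\|\le3K^{-15}$. Otherwise the maximal members of $\mathcal F$ form a partition $\pi$ of $[r]$, and (4) gives $\|Q_{\mathcal F}-E_\pi Q_{\mathcal F}\|\le rK^{-15}$. In both cases $Q_{\mathcal F}U_T$ is within $K^{-2}$ of $A_r$, whatever $W_r$ is chosen to be.

Suppose instead that $\mathcal F$ does not cover $[r]$. We claim that $Q_{\mathcal F}U_T$ is good. By (4), any uncovered leg is free. Also, $Q_{\mathcal F}$ is a signed sum of at most $2^N$ products of projections $E_S$. By Lemma 4(1) and $K_s^{1/2}K_s^{-3}\le K^{-7}$, each such product maps $U_T$ to a tensor with $\|\cdot\|_\flat\le K^{-7}$. So $\|Q_{\mathcal F}U_T\|_\flat\le2^NK^{-7}\le K^{-6}$.

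*Step 3: definition of $W_r$.* Let $(g_j)$ list, with multiplicity, all tensors $\sigma Q_{\mathcal F}U_T$, where $\sigma\in S_r$, $T\in\mathcal L_r$, and $\mathcal F$ does not cover $[r]$. They are all good, and there are at most $r!\,2^NK/\Lambda\le K$ of them. The operator
$$R=\sum_jg_jg_j^{\mathsf T}$$
is positive semidefinite, has rank at most $K$, and commutes with permutations of the legs. Hence $[K^{-4},2K^{-4}]$ contains an open interval of length at least $K^{-5}/2$ with no eigenvalue of $R$. Let $W_r$ be the sum of the eigenspaces above this interval. It is permutation-invariant and satisfies (a).

*Step 4: property (b).* For a unit $w\in W_r$, put $c_j=\langle g_j,R^{-1}w\rangle$, with the inverse taken on $W_r$. Then $w=\sum c_jg_j$ and $\sum c_j^2=\langle w,R^{-1}w\rangle\le K^4$. Hence $\sum|c_j|\le K^{5/2}$.

*Step 5: property (c).* We have $E_S\sigma=\sigma E_{\sigma^{-1}S}$. So (4) shows that $E_Sg_j$ is within $K^{-15}$ of either $g_j$ or $0$. It follows that $\|[E_S,g_jg_j^{\mathsf T}]\|_F\le2K^{-15}$, and therefore $\|[E_S,R]\|_F\le2K^{-14}$.

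Work in an eigenbasis of $R$, with eigenvalues $\mu_a$. The entries of $[E_S,R]$ are $(E_S)_{ab}(\mu_b-\mu_a)$. The entries of $[E_S,E_{[r]}]$ are $\pm(E_S)_{ab}$ when $\mu_a,\mu_b$ lie on opposite sides of the gap, and $0$ otherwise. Thus
$$\|[E_S,E_{[r]}]\|\le2K^5\cdot2K^{-14}\le K^{-1}.$$

*Step 6: property (d).* For a unit $u\perp W_r$ we have $\langle u,g_j\rangle^2\le\langle u,Ru\rangle\le2K^{-4}$. So every $g_j$ is within $2K^{-2}$ of $W_r\subseteq A_r$. Together with Step 2, this gives $\operatorname{dist}(U_T,A_r)\le2^{N+1}K^{-2}$.

Across any splitting, $A_s\otimes A_{r-s}\subseteq A_r$. By induction, each $u_j\otimes u_j'$ in (2) is therefore within $2K^{-16}$ of $A_r$. Hence
$$\operatorname{dist}(T,A_r)\le2^{N+1}K^{-2}+2K^{-9}\le K^{-1}.\qquad∎$$

## 4. Proof of Theorem 1

For each $r$, choose an orthonormal basis $(y_a)$ of the symmetric tensors in $W_r$. Set $r_a=r$ and $Z_a=I(y_a)/\sqrt{r!}$. The total number of inner polynomials is
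$$m\le\sum_rK_r\le2K_d^{16^{d-1}}.\tag{5}$$

### The inner polynomials are jointly nearly Gaussian

Fix $r$ and write $K=K_r$. Let $g\in H^{\otimes r}$ be good, with free leg $i$. Let $v_g$ be the vector field whose $j$th coordinate is $I$ applied to the slice of $g$ with leg $i$ fixed to $j$. The identity $(x_j-\partial_j)\mathrm{He}_\alpha=\mathrm{He}_{\alpha+e_j}$ gives $\nabla^*v_g=I(g)$.

Let $Z_b$ have degree $s\le r$. Since $y_b$ is symmetric, the product formula gives
$$v_g\cdot\nabla Z_b=\sum_{\substack{i\in S\subseteq[r]\\|S|\le s}}\frac{\sqrt{s!}}{(s-|S|)!}\;I(g\otimes_Sy_b).$$
Here $g\otimes_Sy_b$ contracts the legs $S$ of $g$ with $|S|$ legs of $y_b$.

The term $S=[r]$ occurs only for $s=r$, and it equals $\sqrt{r!}\,\langle g,y_b\rangle$. For every other pair $(s,S)$ we claim that
$$\Big(\sum_{b:\,r_b=s}\|g\otimes_Sy_b\|^2\Big)^{1/2}\le K^{-11/2}.$$
There are three cases.

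* If $s=r$ and $S\ne[r]$, the left side is at most $K^{1/2}\|g\|_\flat\le K^{-11/2}$.
* If $|S|<s<r$, it is at most $K_s^{1/2}\max_{r_b=s}\|y_b\|_\flat\le K_s^{-5/2}$.
* If $|S|=s<r$, it is at most $\|E_Sg\|\le K^{-15}$, by Bessel's inequality and because $i$ is free.

So these other terms, viewed as a vector indexed by all $b$ with $r_b\le r$, have total $L^2$ norm at most $C_0K^{-11/2}$.

For $r_a=r$, write $y_a=\sum_jc_{aj}g_j$ as in Proposition 7(b), and put $v_a=\sum_jc_{aj}v_{g_j}/\sqrt{r!}$. Then $\nabla^*v_a=Z_a$. The terms with $S=[r]$ add up to $\langle y_a,y_b\rangle=\mathbf 1_{a=b}$. Therefore
$$\Big(\sum_{r_a=r}\ \sum_{r_b\le r}\mathbb E\big(v_a\cdot\nabla Z_b-\mathbf 1_{a=b}\big)^2\Big)^{1/2}\le K^{1/2}\cdot K^3\cdot C_0K^{-11/2}=C_0K^{-2}.$$

Apply Lemma 6 to the variables of degree $r$, taking $Y$ to be all the variables of lower degree. The left side above is exactly $\|e(X,G)\|_2$, and $e$ has degree at most $2d$. So replacing the degree-$r$ variables by fresh independent Gaussians costs at most $\frac\pi2(t-1)^dC_0K_r^{-2}$ in $W_t$. Making these replacements for $r=d,d-1,\dots,1$ gives
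$$W_t(Z,\gamma_m)\le2dC_0(t-1)^dK_d^{-2}\le(t-1)^d/K_d\qquad(t\ge2).\tag{6}$$

### The outer polynomials

We first show that distinct partitions $\pi,\pi'$ of $[r]$ satisfy
$$\|E_\pi E_{\pi'}\|\le1/K_d.\tag{7}$$
If a block of $\pi$ crosses a block of $\pi'$, this follows from (3). Otherwise some block $B$ of one partition is a union of at least two blocks of the other. Let $\tau$ be this partition of $B$, and let $s=|B|$. A good tensor $g$ of order $s$ has $\|E_\tau g\|\le K_s^{-15}$, because some block of $\tau$ contains its free leg. By Proposition 7(b), $\|E_\tau E_B\|\le K_s^{-12}$, which proves (7).

Let $J:\bigoplus_\pi\operatorname{range}E_\pi\to H^{\otimes r}$ be the sum map. There are at most $d!$ partitions, so (7) gives $\|J^*J-\mathrm{Id}\|\le d!/K_d$. Hence $JJ^*=\sum_\pi E_\pi$ is within $d!/K_d$ of the orthogonal projection onto $A_r$.

Let $p=I(P)/\sqrt{r!}$ be one of the input polynomials. By Proposition 7(d),
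$$\Big|\sum_\pi\|E_\pi P\|^2-\|P\|^2\Big|\le(d!+1)/K_d.\tag{8}$$
Define the polynomial of grade $r$
$$q=\sum_{\operatorname{gr}\alpha=r}\mathbb E[p\,\psi_\alpha(Z)]\;\psi_\alpha .$$
By construction, $\mathbb E[p\,q(Z)]=\|q\|_\gamma^2$.

By (1), the square of the coefficient of $\psi_\alpha$ is $r!\,c_\alpha^2\langle P,y^{\otimes\alpha}\rangle^2$. The number $r!\,c_\alpha^2$ counts the partitions of $[r]$ into labelled blocks in which each label $a$ is carried by $\alpha_a$ blocks of size $r_a$. Since $P$ is symmetric, $E_\pi P$ is symmetric within each block of $\pi$, so it expands in the orthonormal products of the $y_a$. It follows that
$$\|q\|_\gamma^2=\sum_\pi\|E_\pi P\|^2\le2.$$

By (6), Lemma 5 applies with $\delta=1/K_d$. It gives $\|q(Z)\|_2^2\le\|q\|_\gamma^2+6\omega$. Using (8),
$$\|p-q(Z)\|_2^2=\|P\|^2-2\|q\|_\gamma^2+\|q(Z)\|_2^2\le\frac{d!+1}{K_d}+6\omega\le\Lambda K_d^{-1/4}.\tag{9}$$

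### Choice of the scale

For $M^{\rm gr}$, take $K_d=(2\Lambda k/\varepsilon)^4\le(\Lambda k/\varepsilon)^8$.

For $M$, apply the construction to the $d$ nonconstant chaos components of $p$, with $K_d=(2\Lambda d^2/\varepsilon)^4\le(\Lambda/\varepsilon)^8$. Let $q$ be $\mathbb Ep$ plus the sum of the outer polynomials.

In both cases (5) and (6) give the stated bounds on $m$ and $W_t$, and (9) gives total squared error at most $\varepsilon/2$. If $X$ is infinite, first truncate the Hermite expansions to finitely many variables. The remaining $\varepsilon/2$ absorbs a sufficiently small truncation error. ∎

**Corollary 8.** Let $p\in\mathcal H_{\le d}$ with $\mathbb Ep^2\le1$, and let $0<\varepsilon\le1$. There are $m\le C_d\,\varepsilon^{-2\cdot16^d}$ polynomials $Z'_a$ of degree at most $d$, in $X$ and $m$ auxiliary independent Gaussians, and a polynomial $q$ of degree at most $d$, such that
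$$\mathbb E(p-q(Z'))^2\le\varepsilon,\qquad D_{\rm KL}(Z'\,\|\,\gamma_m)\le\varepsilon^2 .$$
In particular, $d_{\rm TV}(Z',\gamma_m)\le\varepsilon$ by Pinsker's inequality.

*Proof.* Apply Theorem 1 with accuracy $\delta=c_d\varepsilon^2$, and couple $Z$ optimally with $G\sim\gamma_m$. For an independent $G'\sim\gamma_m$, put
$$Z'=\sqrt{1-\delta}\,Z+\sqrt\delta\,G',\qquad G''=\sqrt{1-\delta}\,G+\sqrt\delta\,G'.$$
Joint convexity of relative entropy gives $D_{\rm KL}(Z'\|G'')\le\mathbb E|Z-G|^2/(2\delta)\le\delta/2$.

By Lemma 5, $\|q\|_\gamma\le4$, and both $\|q(Z)-q(G)\|_2$ and $\|q(Z')-q(G'')\|_2$ are $O_d(\delta^{1/4})$. The Hermite expansion gives $\|q(G)-q(G'')\|_2^2\le2d\delta\|q\|_\gamma^2$. So $\|p-q(Z')\|_2^2=O_d(\sqrt\delta)$, which is at most $\varepsilon$ for small $c_d$. ∎

## 5. Proof of Theorem 2

In this section and the next, $c$, $C$ and $O(\cdot)$ depend only on $d$.

Put $\kappa(F)=\mathbb EF^4-3(\mathbb EF^2)^2$. By Hölder's inequality, $\kappa$ is Lipschitz in the $L^2$ norm on bounded subsets of $L^6$. We also use the following consequence of the fourth moment identity of Nualart and Peccati [14] (see also [9, Appendix B]). If $y$ is symmetric of order $s\ge2$ and $L$ is any flattening of $y$, then
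$$\|L\|_{S_4}^4\le\kappa\big(I(y)/\sqrt{s!}\big).\tag{10}$$
Here $\|\cdot\|_{S_t}$ is the Schatten $t$-norm.

### The example

Let $\rho>0$ be a small constant depending on $d$, and let $\delta\le\rho^5$. The constants $C$ below do not depend on $\rho$.

Build a forest with $n_0=k$ roots, and let $n_j$ be the number of vertices at depth $j$. For $0\le j\le d-2$, each vertex at depth $j$ has
$$b_j=\big\lfloor\rho^5\sqrt{n_j}/\delta\big\rfloor\ge1$$
children. Each vertex at depth $d-1$ has $b_{d-1}=1$ child. For $j\le d-2$ we have $n_{j+1}/\delta^2\ge\frac12\rho^5(n_j/\delta^2)^{3/2}$. Hence
$$n_d\ge c(\rho,d)\,\delta^2(k/\delta^2)^{(3/2)^{d-1}}.\tag{11}$$

Give each non-root vertex $w$ its own Gaussian variable, with basis vector $e_w$. Put $T_v=1$ for a leaf $v$. For $v$ at depth $j<d$, put
$$T_v=b_j^{-1/2}\sum_{w\text{ child of }v}e_w\otimes T_w .$$
At each depth $j<d$ these tensors are orthonormal. For each root $i$, let $p_i=I(T_i)$. It is a normalized sum of distinct multilinear monomials, so it has unit variance.

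Consider a graded representation as in the theorem. By (11), it suffices to show that $m\ge c\,n_d$.

### Consequences of near-Gaussianity

Write $Z_a=I(y_a)/\sqrt{r_a!}$ with $y_a$ symmetric. Now let $W_s$ be the span of the $y_a$ of order $s$, and define $E_B$ and $E_\pi$ from these spaces. Couple $Z$ optimally with $G\sim\gamma_m$.

Fix $s$. For $u\in\mathbb R^m$ supported on the indices of grade $s$, put
$$y_u=\sum_au_ay_a,\qquad D(u)=\|u\cdot(Z-G)\|_2 .$$
Then $D^2$ is a positive semidefinite quadratic form of trace at most $\delta^2$. In particular $\frac12|u|\le\|y_u\|\le2|u|$. If $|u|=1$, then $\kappa(u\cdot Z)\le CD(u)$. So by (10), for $s\ge2$, every flattening $L$ of $y_u$ satisfies
$$\|L\|_{S_4}\le CD(u)^{1/4}.\tag{12}$$

Put $\mu(B)=\frac1k\sum_i\|E_BT_i\|^2$, where $i$ ranges over the roots.

**Claim.** If $B\subseteq[d]$ and $s=|B|\ge2$, then $\mu(B)\le C\rho^2$.

*Case 1: there are $\ell\in B$ and $\ell'\notin B$ with $\ell<\ell'$.* Slice $T_i$ by fixing all its indices outside $B$. The vertex at depth $\ell'$ determines its ancestor at depth $\ell$. So each slice $T'$ has rank one across the splitting $\{\ell\},\,B\setminus\{\ell\}$. For a unit $y\in W_s$, (12) gives
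$$|\langle y,T'\rangle|\le\|y\|_\flat\|T'\|\le C\delta^{1/4}\|T'\|\le C\rho\|T'\|.$$
Thus the projection of each slice onto $W_s$ has norm at most $C\rho\|T'\|$. Summing squares over the slices proves the claim in this case.

*Case 2: $B=\{j+1,\dots,d\}$ with $0\le j\le d-2$.* Here $\mu(B)$ is the average, over the $n_j$ vertices $v$ at depth $j$, of the squared norm of the projection of $T_v$ onto $W_s$.

At most $\rho^2n_j$ eigenvalues of $D^2$ exceed $\delta^2/(\rho^2n_j)$. Let $W'\subseteq W_s$ be the image under $u\mapsto y_u$ of the span of the remaining eigenvectors. Its orthogonal complement in $W_s$ has dimension at most $\rho^2n_j$. By Bessel's inequality, that complement contributes at most $\rho^2$ to $\mu(B)$.

The flattening of $T_v$ at its first leg has $b_j$ nonzero singular values, all equal to $b_j^{-1/2}$. Its $S_{4/3}$ norm is therefore $b_j^{1/4}$. By (12) and Hölder's inequality for Schatten norms, every unit $y\in W'$ satisfies
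$$|\langle y,T_v\rangle|\le C\Big(\frac{\delta\,b_j}{\rho\sqrt{n_j}}\Big)^{1/4}\le C\rho .$$
This proves the claim.

### Conclusion

Bessel's inequality also gives $\mu(\{d\})\le m/n_d$. Every partition of $[d]$ contains either the block $\{d\}$ or a block of size at least two. Hence the numbers $\beta_i=\max_\pi\|E_\pi T_i\|$ satisfy
$$\frac1k\sum_i\beta_i^2\le C\big(\rho^2+m/n_d\big).$$

Apply (1) to $q_i(Z)$. List the factors of each $y^{\otimes\alpha}$ in order of grade, and group the terms by their sequence of grades. This writes the degree-$d$ chaos component of $q_i(Z)$ as $\sum_\pi I(R_\pi)$, with $R_\pi\in\operatorname{range}E_\pi$. Each $R_\pi$ is the image of a coefficient tensor of norm at most $\|q_i\|_\gamma$ under a tensor product of maps $u\mapsto y_u$. So $\|R_\pi\|\le2^d\|q_i\|_\gamma$.

Since $\sigma R_\pi\in\operatorname{range}E_{\sigma\pi}$, the isometry and Lemma 5 give
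$$|\mathbb E[p_i\,q_i(Z)]|\le C\beta_i\|q_i\|_\gamma\le2C\beta_i\|q_i(Z)\|_2 .$$
It follows that $\mathbb E(p_i-q_i(Z))^2\ge1-4C^2\beta_i^2$. Averaging over $i$ gives $\frac12\le C'(\rho^2+m/n_d)$, where $C'$ depends only on $d$. For small $\rho$ this forces $m\ge c\,n_d$. ∎

## 6. Proof of Theorem 3

Put $\zeta=\varepsilon^{1/4}$. Let $b\le1/\zeta$ be a positive integer, chosen at the end, and let
$$p=b^{-1/2}\sum_{i\le b}\psi_d(X_i).$$
By (10), $\kappa(p)=\kappa(\psi_d(X_1))/b\ge1/b$.

Suppose $Z\in(\mathcal H_{\le d})^m$ and $q$ satisfy the conditions in the definition of $M(d,\varepsilon)$. Clearly $m\ge1$. Put $\eta=m^{d/2}b^{-1/2}$, so that $\zeta\le1/b\le\eta^2$. We will prove
$$1/b\le C(\zeta+\eta^3).\tag{13}$$
We may assume that $\eta$ is smaller than any given constant depending on $d$, since otherwise (13) is trivial. Couple $Z$ optimally with $G\sim\gamma_m$. By Lemma 5, $\|p-q(G)\|_2=O(\zeta)$.

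### An approximate chain rule

Let $\mathcal D=(b\,d!)^{-1/2}\sum_{i\le b}\partial_i^d$. Then $\mathcal Dp=1$, and Gaussian integration by parts gives $\mathbb E[pF]=\mathbb E[\mathcal DF]$. Since $|\mathcal DF|\le\|\nabla^dF\|$, we have $\|\mathcal DF\|_2\le C\|F\|_2$ for $F$ of degree at most $d^2$.

The vector $u=\mathcal DZ$ is constant, because the $Z_a$ have degree at most $d$. It equals $\mathbb E[pZ]$, so $|u|\le2$.

For a polynomial $f$ on $\mathbb R^m$ of degree at most $d$, let $f_{\ge2}$ be the sum of its Hermite components of degree at least two. We claim that
$$\|\mathcal D[f(Z)]-(\partial_uf)(Z)\|_2\le C\eta\|f_{\ge2}\|_\gamma,\tag{14}$$
$$\|\mathcal D^2[f(Z)]-(\partial_u^2f)(Z)\|_2\le C\eta\|(\partial_uf)_{\ge2}\|_\gamma+C\eta^2\|f_{\ge2}\|_\gamma .\tag{15}$$

By Faà di Bruno's formula, $\partial_i^d[f(Z)]$ is a sum over the partitions $\{B_1,\dots,B_t\}$ of the $d$ derivatives, with terms
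$$\nabla^tf(Z)\big[\partial_i^{|B_1|}Z,\dots,\partial_i^{|B_t|}Z\big].$$
The one-block partition contributes $(\partial_uf)(Z)$ to $\mathcal D[f(Z)]$. For $t\ge2$, the index $i$ occurs in at least two factors. So Cauchy–Schwarz bounds the sum over $i$ by
$$\|\nabla^tf(Z)\|\prod_{l=1}^t\|\nabla^{|B_l|}Z\|.\tag{16}$$
We have $\mathbb E\|\nabla^jZ\|^2\le Cm$. Lemma 5, applied to each entry, gives $\mathbb E\|\nabla^tf(Z)\|^2\le C\|f_{\ge2}\|_\gamma^2$, and this tensor vanishes for $t>d$. By Hölder's inequality and hypercontractivity, (16) has $L^2$ norm at most $Cm^{d/2}\|f_{\ge2}\|_\gamma$. This proves (14).

For (15), expand $\partial_i^d\partial_j^d[f(Z)]$ in the same way. Partitions with a block of size greater than $d$ contribute zero. The others are of three kinds.

* If the $i$-derivatives form one block and the $j$-derivatives form another, the contribution is $(\partial_u^2f)(Z)$.
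* If exactly one of the two groups forms a block, we obtain the error terms of (14) for $\partial_uf$.
* Otherwise each of $i$ and $j$ occurs in at least two factors. Cauchy–Schwarz in $i$ and then in $j$ again gives the bound (16), now with prefactor $O(1/b)$.

This proves (15).

### The outer polynomial is almost linear

Write $q=q_0+\ell\cdot z+h$, where $h=q_{\ge2}$, and put $\nu=\|h\|_\gamma$. Since $\|p-q(G)\|_2=O(\zeta)$, we have $q_0=O(\zeta)$ and $|\ell-u|=O(\zeta)$. Using Lemma 5, (14) and $\mathbb E\,\partial_uh(G)=0$,
$$\nu^2=\mathbb E[q(G)h(G)]=\mathbb E[p\,h(Z)]+O(\zeta\nu)=\mathbb E\,\mathcal D[h(Z)]+O(\zeta\nu)=O(\eta\nu).$$
So $\nu=O(\eta)$, and hence $\|q-u\cdot z\|_\gamma=O(\eta)$. In particular $|u|\ge1/2$.

Now apply (14) and (15) to $f=q$, using $\mathcal Dp=1$, $\mathcal D^2p=0$ and Lemma 5. They give, in turn,
$$\|\partial_uq-1\|_\gamma=O(\eta^2),\qquad\|\partial_u^2q\|_\gamma=O(\zeta+\eta^3).$$

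Rotate $\mathbb R^m$ so that $u=|u|e_1$, and expand $q=\sum_ja_j(z_2,\dots,z_m)\psi_j(z_1)$. The estimates above give
$$\|a_0\|_\gamma=O(\eta),\qquad\big\|a_1-|u|^{-1}\big\|_\gamma=O(\eta^2),\qquad\|q-a_0-a_1z_1\|_\gamma=O(\zeta+\eta^3).$$
Under $\gamma_m$, the coordinate $z_1$ is independent of $(a_0,a_1)$. By hypercontractivity,
$$\kappa(a_0+a_1z_1)=\kappa(a_0)+6\operatorname{Cov}(a_0^2,a_1^2)+3\operatorname{Var}(a_1^2)=O(\eta^4).$$
The Lipschitz property of $\kappa$ now gives $\kappa(p)=O(\zeta+\eta^3)$, which proves (13).

Finally, take $b=\lfloor1/(2C\zeta)\rfloor$, where $C\ge1$ is the constant in (13). Then $\eta^3\ge1/(2Cb)$, that is, $m^{3d/2}\ge b^{1/2}/(2C)$. Hence $m\ge c\,\varepsilon^{-1/(12d)}$. ∎
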